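\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\s}{\subseteq}
\newcommand{\ps}{^{\mathrm{ps}}}
\newcommand{\tp}{_{\mathrm{top}}}
\newcommand{\git}{/\!\!/}
\newcommand{\hkq}{/\!\!/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

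\title[A short proof of Mayrand's stratification theorem]{A short proof of Mayrand's stratification theorem for hyperk\"ahler quotients of $T^*G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group. Mayrand showed that the hyperk\"ahler quotient of $T^*G$ by two copies of a maximal compact torus is stratified by the poset of root subsystems, and he identified the strata. We give a shorter proof, based on one inequality for Nahm's equations, a dimension count and the conjugacy of maximal tori. It uses no holomorphic slice theorem and no stability criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact connected semisimple Lie group, with maximal torus $T_K$ and complexification $G$. Nahm's equations provide a hyperk\"ahler metric on $T^*G$ \cite{K}, and the two-sided action of $K$ has a hyperk\"ahler moment map \cite{DS1}. The hyperk\"ahler quotient $\D(\g)$ of $T^*G$ by $T_K\times T_K$ is singular. For $G=\mathrm{SL}(2,\C)$ it is the $D_2$-surface \cite{Da}.

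Mayrand \cite{M1} proved that $\D(\g)$ has a stratification into hyperk\"ahler manifolds $\D(\g)_\Psi$, indexed by the root subsystems $\Psi$ of $\g$ and ordered by inclusion. The top stratum is connected and dense, and $\D(\g)_\Psi$ consists of $|W:W_\Psi|$ copies of the top stratum of $\D(\g_\Psi)$. Here $\g_\Psi$ is the semisimple subalgebra with roots $\Psi$, and $W$ and $W_\Psi$ are the Weyl groups of $\g$ and $\g_\Psi$.

The proof in \cite{M1} begins with three lemmas on the growth and continuation of solutions to Nahm's equations, which show that a certain K\"ahler potential is proper. Sjamaar's theory of holomorphic slices \cite{Sj} then turns $\D(\g)$ into a GIT quotient. This quotient is studied using a polystability criterion and the openness of the stable and principal loci, and a separate argument deals with coverings of $G$. Later, \cite{M2} extended the comparison with GIT to non-zero levels, and \cite{M3} obtained the frontier condition for a large class of hyperk\"ahler quotients from a holomorphic normal form. The latter result does not by itself identify the strata or their order, and we know of no other proof of the full theorem.

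The proof given here has three steps.
\begin{enumerate}
\item The potential is proper because the $L^2$ norm of a solution controls its total variation. Minimizing the potential on orbit closures gives a continuous map $\pi$ from the zero set $V$ of the complex moment map onto $\D(\g)$.
\item By a dimension count, a dense open subset of $V$ is a vector bundle over the complement of a hypersurface in $G$. Applying $\pi$ shows that the top stratum is connected and dense.
\item By the conjugacy of maximal tori, $\bigcup_{\chi\s\Psi}\D(\g)_\chi$ is a disjoint union of copies of the \emph{whole} space $\D(\g_\Psi)$. Step (2), applied to these copies, gives the non-emptiness, the components and the closure of $\D(\g)_\Psi$ at once. Invariance under coverings is a special case.
\end{enumerate}

Several of the ideas have earlier sources. The choice of potential, the use of a Kempf--Ness theorem, the computation of stabilizers by root components and the embeddings $T^*G_\Psi\to T^*G$ come from \cite{M1}. The compactness argument in (1) is the one Kronheimer sketches to prove that his metric is complete \cite[\S2, Remark (A)]{K}. The convexity argument is that of Kempf--Ness \cite{KN}, which Azad--Loeb \cite{AL} extended to plurisubharmonic functions. Counts like the one in (2) are standard for moment maps of linear actions; see Herbig--Schwarz \cite{HbS}. Our contribution is to show that these elementary arguments suffice. Step (2) also shows that $V$ is irreducible. An input of this kind is needed, but not supplied, where \cite[Propositions 5.5 and 5.6]{M1} pass from Zariski-openness to density and connectedness.

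Two conventions in \cite{M1}, concerning orbit types and the order on conjugacy classes of subalgebras, have to be adjusted for the statements to hold. We do this in \S\ref{sec:results}, keeping the strata and the Hasse diagrams of \cite{M1} unchanged.

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} lists the facts that we assume, and \S\ref{sec:results} states the theorems. Step (1) is carried out in \S\ref{sec:KN}, and steps (2) and (3) in \S\ref{sec:strat}. The examples in \S\ref{sec:ex} explain the two adjustments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stratifications and hyperk\"ahler quotients}\label{sec:quot}

A finite partition of a space into locally closed manifolds is a {\bf stratification} if the closure of each piece is a union of pieces. This requirement is the {\bf frontier condition}. The pieces are ordered by $S\le S'$ if $S\s\overline{S'}$.

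Let a compact group $H$ act on a hyperk\"ahler manifold $M$, preserving the complex structures $I_j$ and the K\"ahler forms $\omega_j$. Write $Y^\#$ for the vector field generated by $Y\in\h=\Lie(H)$. Let $\mu=(\mu_1,\mu_2,\mu_3)$ be an equivariant moment map, so that $d\mu_j^Y=\iota_{Y^\#}\omega_j$. Put
\[
X=\mu^{-1}(0),\qquad V=(\mu_2+i\mu_3)^{-1}(0),\qquad M\hkq H=X/H.
\]
The {\bf $H$-orbit type partition} of $X/H$ groups the points $[p]$ according to the conjugacy class of the stabilizer $H_p$.

Dancer--Swann \cite[Theorem 2.1 and its proof]{DS2} showed that each piece is a hyperk\"ahler manifold, whose components may have different dimensions; see also \cite[Theorem 1.1]{M3}. Its preimage in $X$ is a submanifold of $M$ which submerses onto it, and its K\"ahler forms pull back to the restrictions of the $\omega_j$. The projection identifies its tangent space at $[p]$ with the quaternionic vector space
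\[
E_p=\bigl((\mathbb{H}\cdot T_p(Hp))^\perp\bigr)^{H_p}\s T_pM.
\]
Recall also that a hyperk\"ahler structure is determined by its three K\"ahler forms.

\subsection{Root subsystems}\label{sec:roots}

Let $G$, $K$ and $T_K$ be as in the introduction, and let $T=(T_K)_\C$. The Lie algebras of $G$, $K$, $T$ are $\g$, $\fk$, $\ft$. We fix an invariant inner product on $\fk$ and extend it to a complex bilinear form $\langle\cdot,\cdot\rangle$ on $\g$. Let $\Phi$ be the set of roots, and choose a representative $\dot w\in K$ of each $w\in W=N_G(T)/T$.

A subset $\Psi\s\Phi$ is a {\bf root subsystem}, written $\Psi\le\Phi$, if $\Psi=\Phi\cap\Z\Psi$. We use the following standard facts (see \cite[Chapter 6]{OV}). The root spaces $\g_\alpha$ with $\alpha\in\Psi$ generate a semisimple subalgebra $\g_\Psi$ with root system $\Psi$. It has the compact real form $\fk\cap\g_\Psi$, to which we restrict the inner product. The corresponding connected subgroup $G_\Psi$ is closed, and $L_\Psi=TG_\Psi$ is a connected reductive subgroup with Weyl group $W_\Psi=N_{L_\Psi}(T)/T$. Its centre and its Lie algebra are
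\[
Z_\Psi=\{a\in T:\alpha(a)=1\text{ for all }\alpha\in\Psi\},\qquad
\fl_\Psi=\ft\oplus\bigoplus_{\alpha\in\Psi}\g_\alpha=\fz_\Psi\oplus\g_\Psi,
\]
where $\fz_\Psi=\Lie(Z_\Psi)$ is orthogonal to $\g_\Psi$. By Pontryagin duality, the roots that are trivial on $Z_\Psi\cap T_K$ are exactly those in $\Psi$.

The $W$-orbits $[\Psi]$ of root subsystems correspond, through $\Psi\mapsto\g_\Psi$, to the conjugacy classes of regular semisimple subalgebras of $\g$. We write $[\chi]\le[\Psi]$ if $w\chi\s\Psi$ for some $w\in W$.

\subsection{Kronheimer's metric on $T^*G$}\label{sec:nahm}

Consider the $C^1$ maps $A=(A_0,\dots,A_3):[0,1]\to\fk^4$ that satisfy {\bf Nahm's equations}
\[
\dot A_1+[A_0,A_1]+[A_2,A_3]=0\quad\text{(and cyclic permutations of $1,2,3$)}.
\]
From now on $M$ is the space of these solutions modulo the gauge transformations $[0,1]\to K$ that are trivial at both ends. We take three facts from \cite[\S2]{K} and \cite{DS1}.

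\begin{enumerate}
\item[(N1)] $M$ is a hyperk\"ahler manifold, whose K\"ahler forms are induced by those of the flat $L^2$ metric on maps $[0,1]\to\fk\otimes\mathbb{H}$. Arbitrary gauge transformations induce an action of $K\times K$ which preserves this structure. Up to sign, its moment map is $(A_j(0),-A_j(1))_{j=1,2,3}$.
\item[(N2)] Let $g$ be the parallel transport of $\frac{d}{dt}+A_0+iA_1$ from $1$ to $0$, and let $\xi=A_2(0)+iA_3(0)$. Then $A\mapsto(g,\xi)$ is a biholomorphism from $(M,I_1)$ to $G\times\g\cong T^*G$. The action extends to $G\times G$ by
\[
(a,b)\cdot(g,\xi)=(agb^{-1},\Ad_a\xi),
\]
and $A_2(1)+iA_3(1)=\Ad_{g^{-1}}\xi$.
\item[(N3)] For $j=2,3$, the function $\frac12\int_0^1(|A_1|^2+|A_j|^2)\,dt$ is a K\"ahler potential for $(I_1,\omega_1)$ (\cite[\S3]{DS1}, using \cite[\S3(E)]{HKLR}).
\end{enumerate}
As in \cite{M1}, we use the mean of these two potentials,
\[
\rho=\frac14\int_0^1\bigl(2|A_1|^2+|A_2|^2+|A_3|^2\bigr)\,dt.
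\]
It is non-negative and $K\times K$-invariant, and $\omega_1=-d(d\rho\circ I_1)$.

\section{Statement of results}\label{sec:results}

The theorems of this section are those of \cite[\S3]{M1}, and the main one is Theorem \ref{thm:main}. For a closed subgroup $H\s K\times K$, define $X\s V\s M$ as in \S\ref{sec:quot}. By (N2), $V$ is an affine variety on which the reductive group $H_\C=H\exp(i\h)$ acts. Let $V\ps$ be the union of the closed orbits, and give $V\git H_\C=\Spec\C[V]^{H_\C}$ the Euclidean topology.

\begin{theorem}\label{thm:KN}
The set $X$ lies in $V\ps$, and the natural maps $X/H\to V\ps/H_\C\to V\git H_\C$ are homeomorphisms. They carry the $H$-orbit type pieces biholomorphically onto the $H_\C$-orbit type pieces.
\end{theorem}

Now take $H=T_K\times T_K$ and put $\D(G)=M\hkq H$. The second factor of $H$ acts freely. After reducing by it, the stabilizer of a point in the first factor is the projection $\pr_1(H_p)\s T_K$. The {\bf orbit type partition} of $\D(G)$ will mean the partition according to $\pr_1(H_p)$. The finer partition according to $H_p$ will be called {\bf two-sided}. For $\Psi\le\Phi$ let
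\[
\D(G)_\Psi=\{[p]\in\D(G):\pr_1(H_p)=Z_\Psi\cap T_K\},\qquad \D(G)\tp=\D(G)_\Phi.
\]
We check in \S\ref{sec:stab} that these are the strata defined in \cite{M1}, and that each is a topological disjoint union of two-sided pieces, hence hyperk\"ahler. The two partitions are identified in \cite[Proposition 3.4]{M1}, but they differ (\S\ref{sec:sl2}), so we prove the frontier condition for both.

\begin{theorem}\label{thm:cover}
Every covering $G'\to G$ of connected groups induces a homeomorphism $\D(G')\to\D(G)$, which restricts to a hyperk\"ahler isomorphism $\D(G')_\Psi\to\D(G)_\Psi$ for each $\Psi$.
\end{theorem}

We may therefore write $\D(\g)$ for $\D(G)$.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The sets $\D(\g)_\Psi$, $\Psi\le\Phi$, are non-empty and distinct. They are the pieces of the orbit type partition, and
\[
\overline{\D(\g)_\Psi}=\bigcup_{\chi\le\Psi}\D(\g)_\chi.
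\]
Thus this partition is a stratification, and its poset is the poset of root subsystems.
\item The stratum $\D(\g)\tp$ is open, dense and connected. Its real dimension is $4(\dim\g-2\rk\g)$.
\item As a hyperk\"ahler manifold, $\D(\g)_\Psi$ is the disjoint union of $|W:W_\Psi|$ copies of $\D(\g_\Psi)\tp$. In particular, $\D(\g)_\emptyset$ consists of $|W|$ points.
\item The two-sided partition of $\D(G)$ is also a stratification.
\end{enumerate}
\end{theorem}

Finally, let $\D(\g)_{[\Psi]}=\bigcup_{w\in W}\D(\g)_{w\Psi}$.

\begin{theorem}\label{thm:coarse}
The sets $\D(\g)_{[\Psi]}$ form a stratification whose poset is the poset of $W$-orbits of root subsystems. As a hyperk\"ahler manifold, $\D(\g)_{[\Psi]}$ is the disjoint union of $|W:W_\Psi|\cdot|\{w\Psi:w\in W\}|$ copies of $\D(\g_\Psi)\tp$.
\end{theorem}

The order here is the one used in the proof and the diagrams of \cite{M1}. It is described there as inclusion of subalgebras up to conjugacy, which is a different relation (\S\ref{sec:so5}).

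\section{The Kempf--Ness theorem for $T^*G$}\label{sec:KN}

In this section $H$ is any closed subgroup of $K\times K$. Section \ref{sec:strat} uses only \S\ref{sec:min}, and only when $H$ is a torus.

\subsection{Minimizing the potential}\label{sec:min}

\begin{lemma}\label{lem:proper}
The function $\rho:M\to[0,\infty)$ is proper.
\end{lemma}

\begin{proof}
Take a sequence on which $\rho$ is bounded. A gauge transformation with free endpoints removes $A_0$, and $K\times K$ is compact. So we may assume that the terms are solutions with $A_0=0$ and $\int_0^1|A|^2\le R$. Nahm's equations give $|\dot A|\le C|A|^2$ for a constant $C$, whence
\[
\max|A|\le\min|A|+\int_0^1|\dot A|\le\sqrt R+CR.
\]
Thus $A$ and $\dot A$ are uniformly bounded. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and by the equations it converges in $C^1$ to a solution.
\end{proof}

The one-form $d\rho\circ I_1$ is an invariant primitive of $-\omega_1$. By Cartan's formula, $Y\mapsto d\rho(I_1Y^\#)$ is therefore an equivariant moment map for $K\times K$. It equals $\mu_1$, because a semisimple group has only one such map. Hence, for $p\in M$ and $Y\in\h$, the function $u_Y(t)=\rho(e^{itY}p)$ satisfies
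\begin{equation}\label{eq:convex}
u_Y'(t)=\mu_1^Y(e^{itY}p),\qquad u_Y''(t)=|Y^\#(e^{itY}p)|^2.
\end{equation}

If $\Gamma\s H$ is a closed subgroup and $\fm$ is the orthogonal complement of $\Lie(\Gamma)$ in $\h$, then
\begin{equation}\label{eq:mostow}
H_\C=H\exp(i\fm)\Gamma_\C.
\end{equation}
This is obvious for a torus. In general it is Mostow's decomposition \cite{Mo}, \cite[Theorem 9.3]{HeS}.

\begin{lemma}\label{lem:closed}
If $p\in X$, then $H_\C p$ is closed and $H_\C p\cap X=Hp$.
\end{lemma}

\begin{proof}
Taking $\Gamma=H_p$ in \eqref{eq:mostow} gives $H_\C p=H\exp(i\fm)p$. For a unit vector $Y\in\fm$, the function $u_Y$ is convex, with $u_Y'(0)=0$ and $u_Y''(0)>0$. So for $t>0$ we have $u_Y'(t)>0$, and hence $e^{itY}p\notin X$. This proves the second claim.

By compactness of the unit sphere, $u_Y'(1)\ge c$ for some $c>0$ independent of $Y$. Then $u_Y(t)\ge c(t-1)$. The orbit therefore meets every set $\{\rho\le R\}$ in a compact set, so it is closed.
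\end{proof}

By an {\bf invariant} we mean an element of $\C[M]^{H_\C}$. An orbit that is closed in the Euclidean topology is Zariski-closed, and distinct closed orbits are separated by invariants \cite[\S4.4]{PV}. By Lemma \ref{lem:closed}, invariants thus separate the points of $X/H$.

\begin{proposition}\label{prop:pi}
For every $p\in V$, the closure of $H_\C p$ meets $X$ in exactly one $H$-orbit $\pi(p)$. The resulting map $\pi:V\to X/H$ is continuous and surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:proper}, $\rho$ attains its minimum on $\overline{H_\C p}\s V$ at some point $q$, and $q\in X$ by \eqref{eq:convex}. Invariants are constant on $\overline{H_\C p}$. So $[q]$ is the only point of $X/H$ at which they take the same values as at $p$, which proves the first claim. For $p\in X$ we have $\pi(p)=[p]$, so $\pi$ is surjective.

Let $p_k\to p$ in $V$, with corresponding minimizers $q_k$. Since $\rho(q_k)\le\rho(p_k)$, the $q_k$ stay in a compact subset of $X$. At any of their limit points, the invariants take the same values as at $p$. Hence $[q_k]\to\pi(p)$.
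\end{proof}

\subsection{Comparison with the GIT quotient}

\begin{proof}[Proof of Theorem \ref{thm:KN}]
By \S\ref{sec:min}, $X\s V\ps$ and $X/H\to V\ps/H_\C$ is a continuous bijection. Each fibre of $V\to V\git H_\C$ contains exactly one closed orbit, so $V\ps/H_\C\to V\git H_\C$ is a continuous bijection too. The inverse of the composite is induced by $\pi$. It is continuous because the Euclidean topology of an affine GIT quotient is the quotient topology \cite{N}, \cite[\S4]{Sc}. So both maps are homeomorphisms.

Let $p\in X$, and suppose that $he^{iY}p=p$ with $h\in H$ and $Y\in\h$. Then $u_Y'(0)=u_Y'(1)=0$, so $Y^\#(p)=0$ by \eqref{eq:convex}, and $h\in H_p$. Thus $(H_\C)_p=(H_p)_\C$. Next suppose that closed subgroups $\Gamma,\Gamma'\s H$ have conjugate complexifications in $H_\C$. By the conjugacy of maximal compact subgroups, some element $he^{iY}$ conjugates $\Gamma$ onto $\Gamma'$. By the uniqueness of the polar decomposition, so does $h$. The two partitions therefore correspond.

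An invariant $\varphi$ induces a smooth function on each piece of $X/H$. Its differential $d\varphi_p|_{E_p}$ is $I_1$-linear, so this function is holomorphic. We claim that these differentials have no common zero $v\ne0$ in $E_p$. The Hermitian product with $v$ is a complex covector $\lambda$ at $p$, with $\lambda(v)\neq0$. It is fixed by $(H_p)_\C$ and is conormal to the closed orbit $O=H_\C p$, so it extends to an invariant algebraic section of the conormal bundle of $O$. Since $M$ is affine, $d$ maps the ideal of $O$ onto the sections of this bundle. By reductivity, $\lambda=d\varphi_p$ for some invariant $\varphi$, which proves the claim.

Now embed $V\git H_\C$ in $\C^m$ by generating invariants. Each piece of $X/H$ maps to $\C^m$ by a holomorphic immersion which is a homeomorphism onto its image. It is therefore biholomorphic to that image.
\end{proof}

\section{The stratification of $\D(\g)$}\label{sec:strat}

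Let $H=T_K\times T_K$, $\D=\D(G)$, $n=\dim\g$ and $r=\rk\g$. By (N1) and (N2),
\[
V=\{(g,\xi)\in G\times\g:\xi\perp\ft+\Ad_g\ft\}.
\]

\subsection{Stabilizers}\label{sec:stab}

Define the {\bf label} $\Psi(p)$ of a point $p=(g,\xi)\in M$ to be the smallest root subsystem $\Psi$ such that $\Ad_g\ft+\C\xi\s\fl_\Psi$. For $\Psi\le\Phi$ and $w\in W$, put
\[
M_{\Psi,w}=L_\Psi\dot w\times\fl_\Psi,\qquad
\Gamma_{\Psi,w}=\{(z,\dot w^{-1}z\dot w):z\in Z_\Psi\}.
\]
The set $M_{\Psi,w}$ is closed and $T\times T$-invariant. It is fixed pointwise by $\Gamma_{\Psi,w}$, because $Z_\Psi$ is central in $L_\Psi$. It depends only on the coset $W_\Psi w$, and different cosets give disjoint sets.

\begin{lemma}\label{lem:stab}
We have $\Psi(p)\le\Psi$ if and only if $p\in M_{\Psi,w}$ for some $w$. If $p\in M_{\Psi,w}$ and $\Psi(p)=\Psi$, then the stabilizer of $p$ in $T\times T$ is $\Gamma_{\Psi,w}$.
\end{lemma}

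\begin{proof}
The condition $\Ad_g\ft\s\fl_\Psi$ says that $gTg^{-1}$ is a maximal torus of $L_\Psi$. These tori are the $L_\Psi$-conjugates of $T$, so the condition is equivalent to $g\in L_\Psi N_G(T)$. This is the first claim.

If $(a,b)\in T\times T$ fixes $p$, then $a=gbg^{-1}$ and $\Ad_a\xi=\xi$. So $\Ad_a$ is the identity on $\Ad_g\ft+\C\xi$. The roots that are trivial on $a$ then form a root subsystem containing $\Psi(p)=\Psi$. Hence $a\in Z_\Psi$ and $b=g^{-1}ag=\dot w^{-1}a\dot w$.
\end{proof}

Since $Z_\Psi\cap T_K$ determines $\Psi$, the lemma shows that $\D_\Psi$ is the set of points with label $\Psi$. Let $C_{\Psi,w}=(X\cap M_{\Psi,w})/H$, which is closed in $\D$. Then
\begin{equation}\label{eq:cells}
\bigcup_{\chi\le\Psi}\D_\chi=\bigsqcup_{w\in W_\Psi\backslash W}C_{\Psi,w}.
\end{equation}
Each set $\D_\Psi\cap C_{\Psi,w}$ is open and closed in $\D_\Psi$, and $H_p$ is constant on it. So $\D_\Psi$ is a topological disjoint union of two-sided pieces.

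To compare with \cite{M1}, fix a regular element $\tau\in\ft$. The stratum of $\Psi$ is defined there by requiring the $T$-stabilizer of $(\Ad_g\tau,\xi)$ to be $Z_\Psi$, where $p=(g,\xi)\in V\ps$. That stabilizer is $\pr_1((T\times T)_p)=Z_{\Psi(p)}$, so the definitions agree.

\subsection{The top stratum}

\begin{proposition}\label{prop:top}
The set $\D\tp$ is non-empty, open, dense and connected, and has real dimension $4(n-2r)$.
\end{proposition}

\begin{proof}
Choose non-zero vectors $e_\alpha\in\g_\alpha$ and put
\[
f(g)=\prod_{\alpha\in\Phi}\langle e_\alpha,\Ad_g\tau\rangle.
\]
This function is $T\times T$-invariant, because the roots sum to zero. The factor indexed by $\alpha$ is non-zero at $\exp e_{-\alpha}$ and $G$ is irreducible, so $\{f\ne0\}\s G$ is non-empty and connected. If $f(g)\ne0$, then $(g,\xi)$ has label $\Phi$ for every $\xi$. Let $U=\{(g,\xi)\in V:f(g)\ne0\}$. By the invariance of $f$, we have $\pi(U)\s\D\tp$.

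We claim that $U$ is connected and dense in $V$. If $(g,0)$ has label $\Psi$, then $T\cap gTg^{-1}=Z_\Psi$ by Lemma \ref{lem:stab}. The fibre $(\ft+\Ad_g\ft)^\perp$ of $V\to G$ then has dimension $n-2r+d$, where $d=\dim Z_\Psi=r-\rk\Psi$. In particular $U$ is a vector bundle over $\{f\ne0\}$, so it is connected.

Now consider the zeros $g$ of $f$ for which $(g,0)$ has a given label $\Psi$. They form a set of codimension greater than $d$ in $G$. This is clear if $d=0$. If $d>0$, the set lies in $L_\Psi N_G(T)$, which has codimension $|\Phi\setminus\Psi|$; and $|\Phi\setminus\Psi|\ge2d$ because $\Phi$ has rank $r$ and roots come in pairs $\pm\alpha$. It follows that
\[
\dim(V\setminus U)<2n-2r.
\]
But $V$ is defined by $2r$ equations in $G\times\g$, so each of its irreducible components has dimension at least $2n-2r$. Hence the Zariski-open set $U$ meets every component, and is dense in the Euclidean topology.

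By Proposition \ref{prop:pi}, $\pi(U)$ is connected and dense in $\D$. The same is then true of the larger set $\D\tp$. Its complement is closed by \eqref{eq:cells}. Finally, the stabilizer along $\D\tp$ is the finite group $\Gamma_{\Phi,1}$, which acts trivially on $M$. So $\D\tp$ has real dimension $\dim_\R M-4\dim H=4n-8r$.
\end{proof}

\subsection{The other strata and their closures}

Fix $\Psi\le\Phi$ and $w\in W$. Let $\phi:G'\to G_\Psi$ be a covering of connected groups, and identify $\Lie(G')$ with $\g_\Psi$. Primes denote the objects attached to $G'$, with $\fk'=\fk\cap\g_\Psi$ and $\ft'=\ft\cap\g_\Psi$. The root subsystems of $\Psi$ are the root subsystems of $\Phi$ that it contains.

\begin{proposition}\label{prop:embed}
The map $j:M'\to M$, $j(g,\xi)=(\phi(g)\dot w,\xi)$, induces a homeomorphism $\D'\to C_{\Psi,w}$. For each $\chi\le\Psi$, this restricts to a hyperk\"ahler isomorphism $\D'_\chi\to\D_\chi\cap C_{\Psi,w}$.
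\end{proposition}

\begin{proof}
The element $(1,\dot w^{-1})\in K\times K$ normalizes $H$ and preserves $X$, the labels and the K\"ahler forms. So we may assume that $\dot w=1$. On solutions to Nahm's equations, $j$ is then induced by the inclusion $\fk'\s\fk$. Hence it pulls back the K\"ahler forms of $M$ to those of $M'$, and $\rho$ to $\rho'$.

Since $\ft=\fz_\Psi\oplus\ft'$ and $\fz_\Psi\perp\g_\Psi$, we have $j^{-1}(X)=X'$ and $j^{-1}(V)=V'$. Since $\Ad_{\phi(g)}\ft=\fz_\Psi\oplus\Ad_g\ft'$, the map $j$ preserves labels. It thus induces a continuous label-preserving map $\bar\jmath:\D'\to C_{\Psi,1}$. This map is proper, hence closed, because $\rho'=\rho\circ j$ is proper. We check that it is bijective.

Let $p=(g,\xi)\in X\cap M_{\Psi,1}$. Then $g\in T\phi(G')$ and $\xi\in\fl_\Psi\cap\ft^\perp\s\g_\Psi$, so the orbit $H_\C p$ contains $j(p')$ for some $p'\in V'$. Write $\pi'(p')=[q']$ with $q'\in X'$. Then $j(q')\in X\cap\overline{H_\C p}$, so $\bar\jmath[q']=[p]$. Thus $\bar\jmath$ is surjective.

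Suppose that $j(g_2,\xi_2)=(a,b)\cdot j(g_1,\xi_1)$ with $a,b\in T$. We show that the two points of $M'$ lie in one $T'\times T'$-orbit. As $T=Z_\Psi\phi(T')$, we may assume that $a,b\in Z_\Psi$. Then $\xi_2=\xi_1$, and $\phi(g_2g_1^{-1})=ab^{-1}$ acts trivially on $\g_\Psi$. So $g_2g_1^{-1}$ is central in $G'$ and belongs to $T'$, as required. By Lemma \ref{lem:closed}, $\bar\jmath$ is injective.

By \eqref{eq:cells}, $\D_\chi\cap C_{\Psi,1}$ is open in $\D_\chi$. The homeomorphism onto it from $\D'_\chi$ lifts to $j$, so by \S\ref{sec:quot} it is smooth and preserves the three K\"ahler forms. These forms are non-degenerate, so it is an immersion, and therefore a diffeomorphism. It is hyperk\"ahler because the forms determine the structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Take $\Psi=\Phi$ and $\dot w=1$ in Proposition \ref{prop:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
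Part (2) is Proposition \ref{prop:top}. Proposition \ref{prop:embed} identifies each $C_{\Psi,w}$ with $\D(\g_\Psi)$, and $\D_\Psi\cap C_{\Psi,w}$ with $\D(\g_\Psi)\tp$. Together with \eqref{eq:cells} and the fact that $\D(0)$ is a point, this gives (3). By Proposition \ref{prop:top} for $\g_\Psi$, the set $\D_\Psi\cap C_{\Psi,w}$ is non-empty, open and dense in $C_{\Psi,w}$. So $\D_\Psi$ is non-empty, open and dense in the closed set \eqref{eq:cells}, which gives (1).

For (4), let $S\s\D_\Psi$ be a two-sided piece, with stabilizer $\Gamma$. It is the union of the sets $\D_\Psi\cap C_{\Psi,w}$ for which $\Gamma_{\Psi,w}\cap H=\Gamma$. Its closure is the union of the corresponding $C_{\Psi,w}$, and we claim that this is $\{[p]:\Gamma\s H_p\}$. One inclusion is clear. Conversely, if $\Gamma$ fixes $p\in X$, then $Z_\Psi\cap T_K\s Z_{\Psi(p)}$. So $\Psi(p)\le\Psi$, and $p$ lies in some $M_{\Psi,w}$. The subgroups $\Gamma$ and $\Gamma_{\Psi,w}\cap H$ of $H_p$ have the same first projection, and $\pr_1$ is injective on $H_p$, so they are equal. This proves the claim, and shows that $\overline S$ is a union of two-sided pieces.
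\end{proof}

\subsection{The coarser stratification}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
By Theorem \ref{thm:main}(1), the closure of $\D_{[\Psi]}$ is the union of the $\D_{[\chi]}$ with $[\chi]\le[\Psi]$, and the union of those with $[\chi]<[\Psi]$ is closed. Distinct translates $w\Psi$ have the same cardinality, so none contains another. Each $\D_{w\Psi}$ is therefore closed, and hence also open, in $\D_{[\Psi]}$. As $\Ad_{\dot w}:\g_\Psi\to\g_{w\Psi}$ preserves the compact forms and their inner products, the rest follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{$\mathfrak{sl}(2,\C)$}\label{sec:sl2}

There are two root subsystems, $\Phi$ and $\emptyset$. The top stratum has real dimension $4$. The other stratum consists of the classes of $(1,0)$ and $(\dot w,0)$, where $w\ne1$. Their stabilizers in $T_K\times T_K$ are $\{(z,z)\}$ and $\{(z,z^{-1})\}$, which are not conjugate. The two-sided partition thus has three pieces, and cannot be indexed by root subsystems.

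\subsection{$\mathfrak{so}(5,\C)$}\label{sec:so5}

Let $\Psi$ be the set of long roots, and let $\chi$ be a pair of opposite short roots. Then $\g_\Psi=\mathfrak{so}(4,\C)$ is the stabilizer of a non-isotropic vector in $\C^5$, while $\g_\chi=\mathfrak{so}(3,\C)$ annihilates a non-degenerate plane. So $\g_\chi$ is conjugate to a subalgebra of $\g_\Psi$. However, no $W$-translate of $\chi$ lies in $\Psi$, so $\D(\g)_{[\chi]}$ does not meet the closure of $\D(\g)_{[\Psi]}$. This agrees with the diagram of type $B_2$ in \cite[\S6.3]{M1}, and shows that the order in Theorem \ref{thm:coarse} is not inclusion up to conjugacy.

\end{document}
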